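\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Hz}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Tail Bounds for Influence in Diffusion Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemonnier, Scaman and Vayatis bounded the expected size of an independent cascade in terms of the number $n$ of nodes, the number of influencers, and the spectral radius $\rho$ of the symmetrized hazard matrix. We determine what these three numbers imply for the whole upper tail. For an explicit rate function $I$, a cascade on any directed network infects $k$ or more new nodes with probability at most $e^{-I(k)}$. For every value of the parameters, some network attains this bound up to a factor polynomial in $1+I(k)$ and $\max(1,1/\rho)$. When $\rho\ge1$, the bound is a binomial Chernoff bound. When $\rho<1$, the worst-case tail at sublinear sizes is Gaussian on the scale $\sqrt n$, and we find its exact constant. The same inequality contains the original bound on the expectation, and sharpens it to the exact maximum when $\rho\le1/2$. For one random influencer, it lowers the critical bound from $O(\sqrt n)$ to the optimal $O(n^{1/3})$.
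\end{abstract}

\section{Introduction}

The Independent Cascade (IC) model \cite{KKT} is a standard description of how a rumor, a product or a disease travels through a network. The expected number of nodes reached from an initial set is called the \emph{influence} of that set. In risk assessment the expectation is rarely enough: one needs a size that the cascade exceeds only with very small probability.

Following Draief, Ganesh and Massouli\'e \cite{DGM}, Lemonnier, Scaman and Vayatis \cite{LSV14} bounded the influence of any set through the spectral radius $\rho$ of a symmetrized \emph{hazard matrix}. In \cite{LSV18} they allowed locally correlated edges, and showed that the worst-case influence of one node has order $\sqrt n$, $n^{2/3}$ or $n$ according as $\rho<1$, $\rho=1$ or $\rho>1$. The refinements in \cite{LKAK,AKL} use more information on the network and also concern the expectation. Through Markov's inequality, such results give tails that decay like $1/k$.

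Sharp tail exponents are known for Erd\H{o}s--R\'enyi graphs \cite{OC,Pittel} and for inhomogeneous random graphs with a limiting kernel \cite{AKLP}. On general networks, Spaeh, Haris, Ene and Nguyen \cite{SHEN} prove a concentration bound that depends on the number of diffusion steps. Christoph, Morawski and Wigderson \cite{CMW} study percolation on undirected graphs below the spectral threshold. They obtain high-probability bounds involving the maximum degree, and observe on complete bipartite graphs that any fixed multiple of $\sqrt n$ can be exceeded with probability bounded away from zero.

In this paper, we keep exactly the hypotheses of the main result of \cite{LSV14} and find the optimal tail exponent for all network sizes, numbers of influencers, spectral radii and cascade sizes. The main tool is an entropy inequality that controls the cascade conditionally on an arbitrary event. For the sure event, it reduces to the key lemma of \cite{LSV14}.

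Sec.~\ref{sec:model} presents the model and the rate function, and Sec.~\ref{sec:bounds} states the bounds. Sec.~\ref{sec:appl} applies them to epidemics and percolation, and Sec.~\ref{sec:ex} describes extremal networks. All proofs are in the Appendix.

\section{Information Cascades Model}\label{sec:model}

\subsection{Influence and cascade size}

Let $\mathcal V$ be a set of $n$ nodes. Each directed edge $(i,j)$ is open with probability $p_{ij}\in[0,1)$, independently of the others, and $p_{ii}=0$. Let $A\subset\mathcal V$ be a set of $n_0$ \emph{influencers}, with $1\le n_0<n$, and let $R\supseteq A$ be the set of nodes reachable from $A$ along open edges. We write
\[
N=|R\setminus A|,\qquad \sigma(A)=n_0+\E[N],\qquad m=n-n_0,\qquad a=n_0/m .
\]

\subsection{The hazard matrix}

As in \cite{LSV14}, let $\Hz_{ij}=-\ln(1-p_{ij})$ and $\Hz(A)_{ij}=\one_{\{j\notin A\}}\Hz_{ij}$. Let $\rho_c$ and $\rho_c(A)$ be the spectral radii of $(\Hz+\Hz^\top)/2$ and $(\Hz(A)+\Hz(A)^\top)/2$. Thus $\rho_c(A)$ is the maximum of $u^\top\Hz(A)u$ over nonnegative unit vectors, and $\rho_c(A)\le\rho_c$.

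Throughout, $\rho>0$. Proposition~1 of \cite{LSV14} gives $\sigma(A)\le n_0+\gamma_1m$ when $\rho_c(A)\le\rho$, where $\gamma_1\in(0,1)$ solves
\begin{equation}\label{eq:old}
-\ln(1-\gamma_1)=\rho\,(\gamma_1+a/\gamma_1).
\end{equation}

\subsection{The rate function}

A \emph{type} is a pair $(z,L)\in[0,1]\times[0,\infty)$. It stands for a group of nodes that each receive a total hazard $L$, and of which a fraction $z$ is infected. With $p=1-e^{-L}$, its \emph{cost} is the one-sided relative entropy
\begin{equation}\label{eq:D}
\begin{aligned}
D(z,L)&=\sup_{\theta\ge0}\big\{\theta z-\ln(1-p+pe^\theta)\big\}\\
&=\one_{\{z>p\}}\Big(z\ln\frac zp+(1-z)\ln\frac{1-z}{1-p}\Big),
\end{aligned}
\end{equation}
and its \emph{spectral load} is
\begin{equation}\label{eq:psi}
\psi(z,L)=\max_{y\ge z}\,(yL-\rho y^2)=
\begin{cases} zL-\rho z^2&\text{if }L\le2\rho z,\\ L^2/(4\rho)&\text{otherwise.}\end{cases}
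\end{equation}

\paragraph{Definition.} For real $k\in[0,m]$, let $I(k)$ be the infimum of $\sum_bw_bD(z_b,L_b)$ over all finite families of types $(z_b,L_b)$ and real weights $w_b>0$ such that
\begin{equation}\label{eq:constraints}
\sum_bw_b=m,\qquad\sum_bw_bz_b\ge k,\qquad\sum_bw_b\,\psi(z_b,L_b)\le\rho n_0 .
\end{equation}

\paragraph{Remark.} The function $I$ depends only on $n$, $n_0$ and $\rho$. It is nondecreasing, and the single type $(1,\rho)$ shows that it is finite. Three types always suffice: for given types, the weights solve a linear program with three constraints, which has an optimal basic solution.

\section{Optimal bounds for the size of a cascade}\label{sec:bounds}

Our main result consists of an upper bound and a matching construction.

\begin{proposition}\label{p:upper}
Assume $\rho_c(A)\le\rho$. For every event $F$ of positive probability,
\[
I\big(\E[N\mid F]\big)\le-\ln\Pp(F).
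\]
In particular, $\Pp(N\ge k)\le e^{-I(k)}$ for all $k\in[0,m]$.
\end{proposition}

\begin{proposition}\label{p:lower}
There are absolute constants $c,C>0$ with the following property. For all $n>n_0\ge1$, $\rho>0$ and $k\in[0,m]$, some network with $n$ nodes, $n_0$ influencers and $\rho_c(A)=\rho_c\le\rho$ satisfies
\[
\Pp(N\ge k)\ge\frac{c\,\min(\rho,1)^C}{(1+I(k))^{8}}\;e^{-I(k)} .
\]
\end{proposition}

Hence, uniformly in $n$, $n_0$, $k$ and in $\rho$ bounded away from $0$,
\[
-\ln\sup_{\rho_c(A)\le\rho}\Pp(N\ge k)=I(k)+O\big(\ln(2+I(k))\big).
\]
The error term does not involve $n$, so moderate deviations and the critical window are covered. We now evaluate $I$. For $x\in(0,1]$, let
\[
\lambda(x)=\min_{y\ge x}\rho\,(y+a/y)=
\begin{cases}\rho\,(x+a/x)&\text{if }x\ge\sqrt a,\\ 2\rho\sqrt a&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{p:closed}
Let $x=k/m\in(0,1]$. Then $I(k)\le mD(x,\lambda(x))$, with equality whenever $\lambda(x)\ge\ln(1+x)$. In particular, equality holds for all $k$ when $\rho\ge1$.
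\end{proposition}

For $\rho\ge1$, the probability of $\{N\ge k\}$ therefore obeys the Chernoff bound for $m$ \emph{independent} trials with success probability $1-e^{-\lambda(k/m)}$. Taking for $F$ the sure event gives a bound on the influence, for every $\rho$.

\begin{corollary}\label{c:mean}
Assume $\rho_c(A)\le\rho$. Then $\sigma(A)\le n_0+\gamma_*m$, where $\gamma_*$ is the unique solution in $(0,1)$ of $-\ln(1-\gamma_*)=\lambda(\gamma_*)$.
\begin{itemize}
\item If $1-e^{-2\rho\sqrt a}<\sqrt a$, which holds whenever $\rho\le1/2$ or $n_0\ge n/2$, then $\gamma_*=1-e^{-2\rho\sqrt a}<\gamma_1$, and some network attains the bound exactly.
\item Otherwise, $\gamma_*=\gamma_1$.
\end{itemize}
\end{corollary}

\begin{corollary}\label{c:simple}
Assume $\rho_c(A)\le\rho$ and let $t>0$. Each of the following holds with probability at least $1-e^{-t}$:
\begin{itemize}
\item if $\rho<1$,\qquad $\displaystyle N\le\sqrt{\frac{(\rho n_0+t)\,m}{1-\rho}}$;
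\item if $\rho\le1$,\qquad $\displaystyle N\le(2m^2)^{1/3}\big(\sqrt t+\sqrt{n_0+t}\,\big)^{2/3}$.
\end{itemize}
\end{corollary}

At $t=0$, the first expression is the bound on $\E[N]$ in Corollary~1 of \cite{LSV14}. The next result gives the exact constants in this Gaussian tail.

\begin{proposition}\label{p:sub}
Fix $\rho<1$. Let $c_\rho=1-\rho$ if $\rho\ge1/2$, let $c_\rho=1/(4\rho)$ otherwise, and let
\[
\eta_\rho=\inf_{0<z\le1,\ 0<L<\rho z}\ \frac{D(z,L)}{z(\rho z-L)} .
\]
Then $1/\rho\le\eta_\rho<\infty$ and, as $k/m\to0$, uniformly in $n$ and $n_0$,
\[
I(k)=\eta_\rho\Big(c_\rho\frac{k^2}m-\rho n_0\Big)_++o\Big(\frac{k^2}m\Big).
\]
\end{proposition}

Finally, let $\sigma_{\rm uniform}$ be the average of $\sigma(A)$ over all sets of $n_0$ nodes, and let $\gamma_0$ be the largest solution in $[0,1]$ of $\gamma_0=1-e^{-\rho\gamma_0}$.

\begin{proposition}\label{p:uniform}
If $\rho_c\le\rho$, then $\sigma_{\rm uniform}\le n_0\,n\,(\gamma_0+7n^{-1/3})^2$. In particular, $\sigma_{\rm uniform}\le49\,n_0\,n^{1/3}$ when $\rho_c\le1$.
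\end{proposition}

For $n_0=1$, the bounds of \cite{LSV14,LSV18} are $O(\sqrt n)$ at $\rho=1$ and $(\gamma_0+o(1))n$ for fixed $\rho>1$. Proposition~\ref{p:uniform} replaces them by $O(n^{1/3})$ and $(\gamma_0^2+o(1))n$. Both are optimal (see Sec.~\ref{sec:ex}).

\section{Application to epidemiology and percolation}\label{sec:appl}

\subsection{Susceptible-Infected-Removed (SIR) model}

Consider an SIR epidemic on an undirected graph whose adjacency matrix has spectral radius $\Lambda$, with transmission rate $\beta$ and a fixed infectious period $1/\delta$. Its final set is that of an independent cascade with $\rho_c=\beta\Lambda/\delta$. If $\beta\Lambda<\delta$, then with probability at least $1-e^{-t}$ the number of new cases is at most
\[
\sqrt{\frac{(\beta\Lambda n_0+\delta t)(n-n_0)}{\delta-\beta\Lambda}} .
\]
Independence of the edges leaving a node is essential. Take a star centered at a single influencer, whose edges are all open together with probability $1-e^{-2\rho/\sqrt m}$ and all closed otherwise. Then $\rho_c(A)=\rho$, but $\Pp(N=m)$ has order $m^{-1/2}$. Our tail bounds thus cannot extend to arbitrary random infectious periods, or to the correlated graphs of \cite{LSV18}.

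\subsection{Directed bond percolation}

Exponential tails allow the influencers to be chosen \emph{after} the open edges are revealed. If $\rho_c\le\rho<1$, Corollary~\ref{c:simple} and a union bound show that, with probability at least $1-e^{-t}$, no set of $n_0$ nodes reaches more than
\[
\sqrt{\frac{m}{1-\rho}\Big(\rho n_0+\ln\binom n{n_0}+t\Big)}
\]
other nodes.

\section{Application to particular networks}\label{sec:ex}

\subsection{Stars and complete bipartite networks}

Give hazard $2\rho/\sqrt{n_0m}$ to each edge from $A$ to $\mathcal V\setminus A$, and hazard $0$ to all other edges. Then $\rho_c(A)=\rho$, and $N$ is binomial with parameters $m$ and $1-e^{-2\rho\sqrt a}$. This is the equality case of Corollary~\ref{c:mean}.

\subsection{Erd\H{o}s--R\'enyi networks}

Give hazard $\rho/(n-1)$ to every edge, so that $\rho_c=\rho$. The influence of a node is the expected size of its component in an Erd\H{o}s--R\'enyi graph \cite[Lemma~3]{LSV14}. It is therefore at least $\E[C_1^2]/n$, where $C_1$ is the size of the largest component. Since $C_1/n\to\gamma_0$ in probability for $\rho>1$ \cite{ER}, and $C_1$ has order $n^{2/3}$ for $\rho=1$ \cite{Aldous}, Proposition~\ref{p:uniform} is optimal as claimed.

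For $\rho>1$, $n_0=o(n)$ and fixed $x>\gamma_0$, the rate per node in Proposition~\ref{p:closed} tends to $D(x,\rho x)$. This is O'Connell's rate for the upper tail of the giant component \cite{OC}.

\subsection{Core--periphery networks}

Let $\rho<1$ and $\sqrt{n_0m}\ll k\ll m$. The single type in Proposition~\ref{p:closed} then costs about $(\rho-1-\ln\rho)k$, far more than $I(k)$. The proof of Proposition~\ref{p:sub} uses two types instead. A core of order $k^2/m$ nodes suffers an unlikely outbreak, and then acts as a large set of influencers for the remaining nodes. The bipartite example of \cite{CMW} relies on a similar effect.

\section{Conclusion}

Under the spectral hypothesis of \cite{LSV14}, we determined the worst-case probability that an independent cascade reaches any given size, up to a logarithmic error in the exponent. We did not determine the exact polynomial prefactor. Nor did we find the exact maximal expectation in the second case of Corollary~\ref{c:mean}, where our bound on the mean equals that of \cite{LSV14}.

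\newpage
\section*{APPENDIX}
\subsection*{Mathematical arguments}

For $z>p=1-e^{-L}$, the cost is a sum of two nonnegative terms:
\begin{equation}\label{eq:split}
D(z,L)=\Big[z\ln\frac zp-z+p\Big]+\Big[(1-z)\ln\frac{1-z}{1-p}+z-p\Big].
\end{equation}
Keeping the first term and using $p\le L$, we obtain for such $z$
\begin{equation}\label{eq:elem}
D(z,L)\ge\frac{(z-p)^2}{2z},\qquad
D(z,L)\ge(\beta-1-\ln\beta)\,z\quad\text{if }L\le\beta z,\ 0<\beta<1 .
\end{equation}

\subsection*{Proof of Proposition \ref{p:upper}}

For later use, the next two lemmas allow $A$ to be empty, and let each node outside $A$ be infected from outside, independently, with probability $1-e^{-h}$. This amounts to one extra influencer with hazard $h$ towards every node. Only Proposition~\ref{p:uniform} needs $h>0$.

We use the threshold construction of \cite{Sellke,KKT}. For $i\notin A$, let
\[
f_i(S)=1-\exp\Big(-h-\sum_{j\in S}\Hz_{ji}\Big),
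\]
and let the $U_i$ be independent and uniform on $[0,1]$. Put $S_0=A$ and $S_{t+1}=A\cup\{i\notin A:U_i\le f_i(S_t)\}$. Given $S_0,\dots,S_t$ with $t\ge1$, the thresholds of the nodes outside $S_t$ are independent and uniform on $(f_i(S_{t-1}),1]$. These nodes thus join $S_{t+1}$ independently, with probabilities $1-\prod_{j\in S_t\setminus S_{t-1}}(1-p_{ji})$, as in a breadth-first search of the open edges. Hence $\bigcup_tS_t$ has the law of $R$.

\begin{lemma}\label{l:exp}
For all $\theta_i\ge0$,
\[
\E\prod_{i\notin A}\frac{\exp(\theta_i\one_{\{i\in R\}})}{1+(e^{\theta_i}-1)f_i(R)}\le1 .
\]
\end{lemma}

\begin{proof}
Denote the product by $M(R)$. Under a second measure $\Pp'$, let the $U_i$ be independent with distribution functions
\[
\varphi_i(u)=\frac{e^{\theta_i}u}{1+(e^{\theta_i}-1)u},\qquad u\in[0,1].
\]
The densities $\varphi_i'$ are nonincreasing.

Fix $S$ with $\Pp(R=S)>0$ and write $f_i=f_i(S)$. Let $B$ be the event that the iteration, run on the nodes of $S$ only, fills $S$. Since each $f_i(\cdot)$ is nondecreasing,
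\[
\{R=S\}=B\cap\{U_i>f_i\text{ for all }i\notin S\}.
\]
The event $B$ depends only on $(U_i)_{i\in S\setminus A}$, is decreasing in these variables, and is contained in the box $Q=\{U_i\le f_i\text{ for all }i\in S\setminus A\}$.

Given $Q$, the $U_i$ are still independent. Harris' inequality \cite{Harris} states that bounded nonincreasing functions of independent variables have nonnegative covariance. Therefore
\[
\Pp'(B)=\Pp(Q)\,\E\Big[\one_B\prod_{i\in S\setminus A}\varphi_i'(U_i)\,\Big|\,Q\Big]
\ge\Pp(B)\prod_{i\in S\setminus A}\frac{\varphi_i(f_i)}{f_i}.
\]
It follows that
\[
\Pp'(R=S)\ge\Pp(R=S)\prod_{i\in S\setminus A}\frac{\varphi_i(f_i)}{f_i}\prod_{i\notin S}\frac{1-\varphi_i(f_i)}{1-f_i}=\Pp(R=S)\,M(S).
\]
Summing over $S$ proves the lemma.
\end{proof}

\begin{lemma}\label{l:entropy}
Let $\Pp(F)>0$, $z_i=\Pp(i\in R\mid F)$ and $L_i=h+\sum_j\Hz_{ji}z_j$. Then
\[
\sum_{i\notin A}D(z_i,L_i)\le-\ln\Pp(F).
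\]
\end{lemma}

\begin{proof}
Lemma~\ref{l:exp} and Jensen's inequality give
\[
1\ge\Pp(F)\,\E[M(R)\mid F]\ge\Pp(F)\exp\E[\ln M(R)\mid F].
\]
The map $L\mapsto\ln(1+(e^{\theta_i}-1)(1-e^{-L}))$ is concave, so
\[
\E[\ln M(R)\mid F]\ge\sum_{i\notin A}\Big(\theta_iz_i-\ln\big(1+(e^{\theta_i}-1)(1-e^{-L_i})\big)\Big).
\]
Now take the supremum over each $\theta_i\ge0$.
\end{proof}

When $F$ is the sure event, Lemma~\ref{l:entropy} reads $z_i\le1-e^{-L_i}$, the inequality on which \cite{LSV14} is built.

\begin{proof}[Proof of Proposition \ref{p:upper}]
Take $h=0$ in Lemma~\ref{l:entropy}. For $i\notin A$, let $y_i\ge z_i$ attain the maximum defining $\psi(z_i,L_i)$. For $i\in A$, let $y_i=z_i=1$. Then
\[
\sum_{i\notin A}y_iL_i=z^\top\Hz(A)y\le y^\top\Hz(A)y\le\rho\Big(n_0+\sum_{i\notin A}y_i^2\Big),
\]
that is, $\sum_{i\notin A}\psi(z_i,L_i)\le\rho n_0$. The $m$ types $(z_i,L_i)$, with unit weights, thus satisfy \eqref{eq:constraints} for $k=\E[N\mid F]$. Their total cost is at most $-\ln\Pp(F)$, which proves the first claim. For the second, take $F=\{N\ge k\}$ and use the monotonicity of $I$.
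\end{proof}

\subsection*{Proof of Proposition \ref{p:lower}}

We turn each type into a block of nodes. Enough thresholds in the block must be small, and they must be spread so that the cascade does not stop early. This splitting into a binomial factor and a ballot factor is classical for homogeneous populations (see e.g.\ \cite{Font}). Below, $c$ denotes positive absolute constants. We use three known facts.
\begin{itemize}
\item[(F1)] \cite{ZS} If $X$ is binomial with parameters $\ell$ and $1-e^{-L}\in(0,1)$, and $\kappa\in\{1,\dots,\ell\}$, then $\Pp(X\ge\kappa)\ge1-\Phi(\sqrt{2\ell D(\kappa/\ell,L)})$. Here $\Phi$ is the standard normal distribution function, which satisfies $1-\Phi(\sqrt{2J})\ge c(1+J)^{-1/2}e^{-J}$ for $J\ge0$.
\item[(F2)] \cite{KW} Exactly $(\kappa+1)^{\kappa-1}$ sequences in $\{1,\dots,\kappa\}^\kappa$ have their $i$-th smallest entry at most $i$ for every $i$.
\item[(F3)] \cite{BM} If $Y$ is a right-continuous square-integrable martingale with $Y_0=0$, and $q$ is positive, continuous and nondecreasing, then $\Pp(\sup_{u\le T}|Y_u|/q(u)\ge1)\le\int_0^Tq(u)^{-2}\,d\E[Y_u^2]$.
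\end{itemize}

\begin{lemma}\label{l:block}
Let $(z,L)$ be a type with $L>0$, and let $w>0$. Put $\kappa=\lfloor wz\rfloor$, $r=\lfloor w(1-z)\rfloor$ and $J=wD(z,L)$, and assume $\kappa\ge1$. Among $\kappa+r$ independent uniform thresholds, let $\nu(t)$ count those that are at most $1-e^{-tL}$. With probability at least $c(1+J)^{-5/2}e^{-J}$,
\begin{equation}\label{eq:good}
\nu(1)\ge\kappa\qquad\text{and}\qquad\nu(t)\ge\kappa t-300/z\quad\text{for all }t\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
\emph{The binomial factor.} Let $p=1-e^{-L}$, $\mu=w(1-p)$ and $s_0=w(1-z)$. We first claim that $\mu\le2(J+s_0)$. This is clear if $\mu\le s_0$. Otherwise $z>p$, and the second term of \eqref{eq:split} gives
\[
J\ge\mu-s_0-s_0\ln(\mu/s_0)\ge(1-1/e)\mu-s_0 .
\]

Let $K(\alpha,s)=(\alpha+s)D(\alpha/(\alpha+s),L)$, so that $K(wz,s_0)=J$. By \eqref{eq:D}, $K$ is nondecreasing in $\alpha$, and $-\partial_sK$ is the positive part of $\ln((1-p)(\alpha+s)/s)$. For $r<s\le s_0$ we have
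\[
\frac{(1-p)(wz+s)}s\le\frac\mu s\le\frac{2(J+1+s)}s\le\frac{2(J+2)}{s-r}.
\]
Consequently,
\[
K(\kappa,r)\le K(wz,r)\le J+\int_0^1\ln\frac{2(J+2)}u\,du=J+\ln\big(2e(J+2)\big).
\]
By (F1), $\Pp(\nu(1)\ge\kappa)\ge c(1+J)^{-3/2}e^{-J}$.

\emph{The ballot factor.} Condition on the set of indices whose threshold is at most $p$, and suppose it has at least $\kappa$ elements. Divide the thresholds of its first $\kappa$ indices by $p$. This gives $\kappa$ independent uniform variables; let $\hat\nu(u)$ count those at most $u$. Then $\nu(t)\ge\hat\nu(u)$ for $u=(1-e^{-tL})/p$. The coefficients of the series $t=\sum_{i\ge1}\frac{p^i}{iL}u^i$ sum to $1$, and $p\le L/(1+L/2)$. Hence
\begin{equation}\label{eq:drift}
u-t\ge\epsilon\,u(1-u),\qquad\text{where }\epsilon=1-\frac pL\ge\frac L{2+L}.
\end{equation}
We show that the second condition of \eqref{eq:good} has conditional probability at least $c/(1+J)$.

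Suppose $L<z/8$. Then \eqref{eq:elem} gives $J\ge wz\ge\kappa$. By (F2), with probability $(\kappa+1)^{\kappa-1}/\kappa^\kappa\ge1/J$ we have $\hat\nu(i/\kappa)\ge i$ for all $i\le\kappa$. On this event, $\hat\nu(u)\ge\kappa u-1\ge\kappa t-1$ for all $t$.

Suppose $L\ge z/8$, so that $\epsilon\ge z/17$. By \eqref{eq:drift}, the condition can fail only if
\[
|\hat\nu(u)-\kappa u|>300/z+\kappa\epsilon\,u(1-u)\quad\text{for some }u\in[0,1].
\]
The process $Y_u=(\hat\nu(u)-\kappa u)/(1-u)$ is a martingale with $\E[Y_u^2]=\kappa u/(1-u)$. By (F3), the probability of such a deviation with $u\le1/2$ is at most
\[
\int_0^\infty\frac{4\kappa\,du}{(300/z+\kappa\epsilon u)^2}=\frac{4z}{300\,\epsilon}<\frac14 .
\]
The symmetry $u\mapsto1-u$ gives the same bound for $u\ge1/2$. The condition thus holds with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Choose at most three weighted types satisfying \eqref{eq:constraints}, with total cost at most $I(k)+1$. Put
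\[
w_b'=w_b\,(1-4000/m)_+,\qquad\kappa_b=\lfloor w_b'z_b\rfloor,\qquad r_b=\lfloor w_b'(1-z_b)\rfloor .
\]
Among the $m$ nodes outside $A$, form a block of $m_b=\kappa_b+r_b$ nodes for each type. The remaining $j$ nodes are called \emph{relays}. If $m<4000$, then $j=m$. Otherwise $4000\le j\le4006$.

\emph{The network.} Let $y_b=\max(z_b,L_b/(2\rho))$ and $v_b=2\rho y_b-L_b$. From \eqref{eq:psi},
\begin{equation}\label{eq:v}
0\le v_b\le2\rho z_b,\qquad\rho y_b^2=\psi(z_b,L_b)+z_bv_b .
\end{equation}
Fix an influencer $o$. Give each node $i$ a pair $(v_i,L_i)$, equal to $(0,0)$ for $o$, to $(2\rho,0)$ for the other influencers, to $(\rho,0)$ for the relays, and to $(v_b,L_b)$ in block $b$. Let
\[
W=\rho\Big(n_0-1+\frac j2+\sum_bm_by_b^2\Big).
\]
Each edge from $o$ to a relay has hazard $\rho\sqrt{2/j}$. Every other edge $(i,\ell)$ with $i\ne\ell$ has hazard $v_iL_\ell/W$. No edge enters $A$, so $\rho_c(A)=\rho_c$.

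\emph{Its spectral radius.} Let $u$ be a nonnegative unit vector, and let $s$ be the sum of the $u_i^2$ over the relays. The edges leaving $o$ contribute at most $\rho u_o\sqrt{2s}\le\rho(u_o^2+s/2)$ to $u^\top\Hz u$. The other edges contribute at most
\[
\frac{(v^\top u)(L^\top u)}W\le\frac{((v+L)^\top u)^2}{4W}\le\rho\,(1-u_o^2-s/2).
\]
The last step is the Cauchy--Schwarz inequality with weight $1/2$ on the relays. Indeed, $(v_i+L_i)/(2\rho)$ equals $1$ on $A\setminus\{o\}$, $1/2$ on the relays and $y_b$ in block $b$. Hence $\rho_c\le\rho$.

\emph{A good event.} Use the threshold construction. Require that $o$ infects every relay directly, and that \eqref{eq:good} holds in each block with $\kappa_b\ge1$. Such a block has $L_b>0$, because its cost is finite. These requirements are independent. By Lemma~\ref{l:block} with $w=w_b'$, they all hold with probability at least
\[
\big(1-e^{-\rho\sqrt{2/j}}\big)^j\cdot c\,(2+I(k))^{-15/2}e^{-I(k)-1}.
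\]
Since $j\le4006$, this is a bound of the required form. It remains to show that $N\ge k$ on this event. This is clear if $m<4000$, so assume $j\ge4000$.

\emph{The cascade does not stop early.} By \eqref{eq:v} and \eqref{eq:constraints},
\[
\rho\sum_bm_by_b^2\le\sum_bw_b'\big(\psi(z_b,L_b)+z_bv_b\big)\le\rho n_0+\sum_b(\kappa_b+1)v_b .
\]
As $\sum_bv_b\le6\rho$, we get $W\le W_0+\sum_b\kappa_bv_b$, where $W_0=\rho(2n_0+5+j/2)$.

Let $T=W^{-1}\sum_{i\in R}v_i$. An uninfected node of block $b$ receives total hazard $TL_b$ from $R$. So every node of that block with threshold at most $1-e^{-TL_b}$ belongs to $R$. If $T<1$, then \eqref{eq:good}, the bound $v_b\le2\rho z_b$ and $j\ge4000$ give
\[
WT\ge\rho(2n_0-2+j)+T\sum_b\kappa_bv_b-1800\rho\ge W_0+T\sum_b\kappa_bv_b>WT,
\]
a contradiction. Thus $T\ge1$, and at least $\kappa_b$ nodes of block $b$ are infected. Finally,
\[
N\ge m-\sum_br_b\ge m-\sum_bw_b(1-z_b)\ge k.\qedhere
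\]
\end{proof}

\subsection*{Proofs of Proposition \ref{p:closed} and Corollaries \ref{c:mean} and \ref{c:simple}}

\begin{lemma}\label{l:G}
For $\eta\in(0,1]$, let $G_\eta(z)=\min_{L\ge0}\{D(z,L)+\eta zL\}$. The minimum is attained when $1-e^{-L}=z/(1+\eta z)$. The function $G_\eta(z)/z$, extended by $0$ at $0$, is convex on $[0,1]$. Moreover,
\[
G_\eta(z)\ge\eta z^2+\eta(1-\eta)z^3/2 .
\]
\end{lemma}

\begin{proof}
With $p=1-e^{-L}$, the derivative $\partial_LD=-(z/p-1)_+$ is nondecreasing in $L$. This identifies the minimizer. Writing $\bar\eta=1-\eta$ and substituting,
\[
G_\eta(z)=(1+\eta z)\ln(1+\eta z)+(1-z)\ln(1-z)-(1-\bar\eta z)\ln(1-\bar\eta z).
\]
Thus $G_\eta(0)=G_\eta'(0)=0$ and $G_\eta''(0)=2\eta$. On $[0,1)$,
\[
G_\eta'''(z)=\frac1{(1-z)^2}-\frac{\eta^3}{(1+\eta z)^2}-\frac{\bar\eta^3}{(1-\bar\eta z)^2}\ge\frac{1-\eta^3-\bar\eta^3}{(1-z)^2}\ge3\eta\bar\eta .
\]
Taylor's formula gives the lower bound. Also $G_\eta'$ is convex, and hence so is $G_\eta(z)/z=\int_0^1G_\eta'(sz)\,ds$. Both claims extend to $z=1$ by continuity.
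\end{proof}

\begin{lemma}\label{l:jensen}
Let $(Z,L)$ be a random type taking finitely many values. Assume that $\E Z\ge x>0$ and $\E[ZL-rZ^2]\le B$, where $r,B\ge0$. If $\ell=rx+B/x$ satisfies $\ell\ge\ln(1+x)$, then $\E D(Z,L)\ge D(x,\ell)$.
\end{lemma}

\begin{proof}
Let $p=1-e^{-\ell}$. We may assume $p<x$, since otherwise $D(x,\ell)=0$. By hypothesis $p\ge x/(1+x)$, so $\eta=1/p-1/x$ lies in $(0,1]$.

Let $g(z)=G_\eta(z)/z-\eta rz$. By Lemma~\ref{l:G}, $g$ is convex and $g(0)=0$. Since $p=x/(1+\eta x)$, we also have $xg(x)=D(x,\ell)+\eta B\ge0$. Hence $g$ is nonnegative and nondecreasing on $[x,1]$.

Apply Jensen's inequality under the law biased by $Z$. Since $\E[Z^2]/\E Z\ge\E Z\ge x$,
\[
\E D(Z,L)+\eta B\ge\E[Zg(Z)]\ge\E[Z]\;g\Big(\frac{\E[Z^2]}{\E Z}\Big)\ge xg(x)=D(x,\ell)+\eta B.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:closed}]
By the definition of $\lambda$, we have $y\lambda(x)-\rho y^2\le\rho a$ for all $y\ge x$. So the single type $(x,\lambda(x))$ satisfies \eqref{eq:constraints}, which gives the upper bound.

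Conversely, view a family satisfying \eqref{eq:constraints} as a random type $(Z,L)$, with probabilities $w_b/m$. Let $s=\max(1,\sqrt a/x)$. Taking $y=sz$ in \eqref{eq:psi} gives $\E[ZL-s\rho Z^2]\le\rho a/s$. Since $s\rho x+\rho a/(sx)=\lambda(x)$, Lemma~\ref{l:jensen} gives the lower bound. If $\rho\ge1$, then $\lambda(x)\ge x\ge\ln(1+x)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mean}]
On $(0,1)$, the function $\lambda(x)/x$ decreases from $+\infty$, while $-\ln(1-x)/x$ increases to $+\infty$. So $\gamma_*$ exists and is unique. The same argument applies to \eqref{eq:old}.

For $x$ slightly above $\gamma_*$, we have $\ln(1+x)<\lambda(x)<-\ln(1-x)$. Proposition~\ref{p:closed} then gives $I(mx)>0$. By monotonicity, $I(k)>0$ for all $k>\gamma_*m$. Proposition~\ref{p:upper}, applied to the sure event, gives $I(\E N)=0$. Hence $\E N\le\gamma_*m$.

If $1-e^{-2\rho\sqrt a}<\sqrt a$, then $1-e^{-2\rho\sqrt a}$ solves the equation defining $\gamma_*$. In this case $\lambda(\gamma_*)<\rho(\gamma_*+a/\gamma_*)$, so $\gamma_*<\gamma_1$. The bipartite network of Sec.~\ref{sec:ex} attains the bound. In the remaining case $\gamma_*\ge\sqrt a$, and so $\gamma_*$ solves \eqref{eq:old}.
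\end{proof}

\begin{proof}[Proof of Corollary \ref{c:simple}]
Let $\rho\le1$ and $\eta\in(0,1]$. Lemma~\ref{l:G} and the bound $\psi(z,L)\ge zL-\rho z^2$ give
\[
D(z,L)+\eta\psi(z,L)\ge\eta(1-\rho)z^2+\eta(1-\eta)z^3/2 .
\]
The right side is convex and nondecreasing in $z$. Summing over a family satisfying \eqref{eq:constraints}, we obtain
\[
I(k)\ge\eta\Big((1-\rho)\frac{k^2}m+(1-\eta)\frac{k^3}{2m^2}-\rho n_0\Big).
\]
Let $k$ be the claimed bound on $N$; there is nothing to prove if $k>m$. Take $\eta=1$ in the first case, and $\eta=\sqrt t/(\sqrt t+\sqrt{n_0+t})$ in the second. In both cases $I(k)\ge t$, and Proposition~\ref{p:upper} concludes.
\end{proof}

\subsection*{Proof of Proposition \ref{p:sub}}

\begin{proof}
Clearly $\eta_\rho<\infty$. Lemma~\ref{l:G} with $\eta=1$ gives $D(z,L)\ge z(z-L)\ge z(\rho z-L)/\rho$, so $\eta_\rho\ge1/\rho$. The load is negative exactly when $L<\rho z$, and then equals $-z(\rho z-L)$. Hence $D+\eta_\rho\psi\ge0$ for every type. Also, $\psi$ is continuous, homogeneous of degree $2$ and nondecreasing in $L$, with $\psi(1,1)=c_\rho$. Write $x=k/m$.

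\emph{Lower bound.} Fix $\eta\in(0,\eta_\rho)$ and $\beta\in(\rho,1)$, and let $c'=\psi(1,\beta)>0$. If $L\ge\beta z$, then $D+\eta\psi\ge\eta c'z^2$. If $L<\beta z$, then \eqref{eq:elem} gives
\[
D+\eta\psi\ge(1-\eta/\eta_\rho)D\ge(1-\eta/\eta_\rho)(\beta-1-\ln\beta)\,z .
\]
Once $x$ is small enough in terms of $\rho,\eta,\beta$, every type therefore satisfies $D+\eta\psi\ge\eta c'(2xz-x^2)$. Summing, and using $I\ge0$, gives
\[
I(k)\ge\eta\,(c'k^2/m-\rho n_0)_+ .
\]
Now let $\eta\to\eta_\rho$ and $\beta\to1$.

\emph{Upper bound.} Fix $\epsilon>0$ and a core type $(z_1,L_1)$ with load $\psi_1<0$ and cost at most $(\eta_\rho+\epsilon)|\psi_1|$. The periphery type $(x,-\ln(1-x))$ has cost $0$ and load $\psi_2=(c_\rho+o(1))x^2$. Give the two types the weights
\[
w_1=(m\psi_2-\rho n_0)_+/|\psi_1|=O(mx^2),\qquad w_2=m-w_1,
\]
omitting the core if $w_1=0$. For small $x$ we have $w_2>0$ and $z_1\ge x$, and \eqref{eq:constraints} holds. So $I(k)\le(\eta_\rho+\epsilon)(m\psi_2-\rho n_0)_+$. Now let $\epsilon\to0$.
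\end{proof}

\subsection*{Proof of Proposition \ref{p:uniform}}

\begin{proof}
Since $\gamma_0=0$ for all $\rho\le1$, we may assume $\rho\ge1$. Let $q=1-e^{-h}=n^{-2/3}$. Let $S$ contain each node independently with probability $q$, and let $R$ be the set reachable from $S$.

\emph{A second moment bound.} For $u\ge3$, let $F=\{|R|\ge\gamma_0n+un^{2/3}\}$, and suppose $\Pp(F)>0$. Apply Lemma~\ref{l:entropy} with $A=\emptyset$, and put $x=\frac1n\sum_iz_i\ge\gamma_0+un^{-1/3}$. Since $\rho_c\le\rho$, we have $\sum_i(z_iL_i-\rho z_i^2)\le nhx$. Lemma~\ref{l:jensen} then yields
\[
-\ln\Pp(F)\ge nD(x,\rho x+h).
\]
The function $x\mapsto1-(1-e^{-\rho x})/x=1-\int_0^\rho e^{-sx}ds$ vanishes at $\gamma_0$. On $[0,1]$, its derivative is at least $\int_0^1se^{-s}ds>1/4$. As $q\le x(x-\gamma_0)/9$, it follows that
\[
x-(1-e^{-\rho x-h})\ge x(x-\gamma_0)/4-q\ge x(x-\gamma_0)/8 .
\]
By \eqref{eq:elem}, $-\ln\Pp(F)\ge nx(x-\gamma_0)^2/128\ge u^3/128$. Hence
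\[
\E\big[(|R|-\gamma_0n)_+^2\big]\le n^{4/3}\Big(9+\int_0^\infty2ue^{-u^3/128}du\Big)\le36\,n^{4/3}.
\]
So $\E|R|^2\le B^2$, where $B=\gamma_0n+6n^{2/3}$.

\emph{Counting connected pairs.} Let $T$ be an independent copy of $S$. Let $N_1=|T\cap R|$, and let $N_2$ be the number of nodes of $S$ from which $T$ is reachable. Given $R$, the variable $N_1$ is binomial with parameters $|R|$ and $q$, so $\E N_1^2\le qB+q^2B^2$. Reversing all edges preserves $\rho_c$, so the same bound holds for $N_2$.

The number of pairs $(i,j)\in S\times T$ such that $j$ is reachable from $i$ is at most $N_1N_2$. Its expectation is $q^2\sum_i\sigma(\{i\})$. By the Cauchy--Schwarz inequality,
\[
\sum_i\sigma(\{i\})\le B^2+B/q\le(\gamma_0n+7n^{2/3})^2 .
\]
Finally, $\sigma(A)\le\sum_{i\in A}\sigma(\{i\})$, and therefore $\sigma_{\rm uniform}\le\frac{n_0}n\sum_i\sigma(\{i\})$.
\end{proof}

\end{document}
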